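\documentclass[12pt]{iopart}
\usepackage{amstext}
\newcommand{\La}{\langle\ell_8\rangle}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title[]{Color correlations and gluon dominance of thermal strange quark production in the PNJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the lowest-order rates for $gg\to s\bar s$ and $q\bar q\to s\bar s$ in an arbitrary Polyakov loop background, keeping the color correlation of the colliding partons and their full quantum statistics. At leading order in the Boltzmann factors, the quark rate is proportional to the adjoint loop, while gluon fusion has an unsuppressed singlet part. We bound all higher orders and prove that gluon fusion dominates for $1\le m_s/T\le4$, however small the nonnegative average of the adjoint loop. In the three-flavor PNJL model with a real loop weight, it dominates at every temperature above 133~MeV. The crossing of the two rates previously found near 240~MeV disappears when the color correlation is included.
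\end{abstract}

\maketitle

\section{Introduction}

A quark-gluon plasma creates strange quarks by light quark annihilation \cite{BZ} and by gluon fusion \cite{RM}. For free partons the second process is the faster one, which is why strangeness is regarded as a probe of thermal gluons. Near the transition, however, the Polyakov loop suppresses colored excitations and the strange quark is still heavy. The PNJL model \cite{F04,RTW,F08} describes both effects. Tsai and M\"uller \cite{TM,TM2} inserted its color-averaged distribution functions into the perturbative rates. They concluded that gluon fusion falls below quark annihilation for $T<T_r\approx240$~MeV.

That calculation averages the two incoming partons separately. Work on the semi-quark-gluon plasma has since shown that color sums in a loop background need not factorize \cite{HP,Gale,HLPS}. In particular, the phases of a singlet quark-antiquark pair cancel, so that dilepton production is not suppressed \cite{Gale,HLPS}. We take this mechanism, and the kinetic framework, from those papers. The framework has also been applied to energy loss and jet quenching \cite{LPS,RDG}. The singlet and octet parts of pair production are known from studies of final-state interactions without a loop background \cite{WC,BL}. We are not aware of a color-resolved calculation of strangeness production in such a background.

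Here we carry out that calculation and find that it reverses the ordering of the rates below $T_r$. The leading Boltzmann term suggests the reversal but does not establish it, because $m_s/T$ is of order one and the higher terms have either sign. We therefore bound the complete rates.

Section~2 specifies the Polyakov loop averages. In section~3 we evaluate the color sums, and in section~4 we obtain the rates. Section~5 states and proves the dominance of gluon fusion and applies it to the PNJL model. The supporting inequalities are derived in the appendices.

\section{Polyakov loop averages}

Let $L=\mathrm{diag}(u_1,u_2,u_3)\in\mathrm{SU}(3)$ be the Polyakov loop, and define
\begin{equation}
t_n=\tr L^n,\qquad t=t_1,\qquad \ell_3=\frac t3,\qquad \ell_8=\frac{|t|^2-1}{8}.
\end{equation}
Brackets denote the average with the Haar measure times a normalized positive weight $W(L)=W(L^\dag)$. We need the real moments
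\begin{equation}
\tau=\langle t\rangle,\qquad v=\langle t^2\rangle,\qquad p=\langle|t|^2\rangle=1+8\La ,
\end{equation}
which obey $\tau^2\le p$ and $v\le p$. The weight used in \cite{TM}, following \cite{GO,GHK}, has the form
\begin{equation}
W\propto\exp[h(t+\bar t)],\qquad h\ge0, \label{weight}
\end{equation}
with $h$ chosen to reproduce the mean-field value of $\langle\ell_3\rangle$ (see also \cite{AF}). We use only two of its properties, both proved in \ref{app:weight}:
\begin{eqnarray}
\La\ge0, \label{H1}\\
0\le v\le3\tau. \label{H2}
\end{eqnarray}

The loop acts as an imaginary color chemical potential \cite{HP,HLPS}. Choose a basis of traceless matrices with $\tr T^AT^{B\dag}=\delta^{AB}$ and $LT^AL^{-1}=u_AT^A$. The quark, antiquark and gluon occupation numbers are then
\begin{equation}
n_i=\frac{u_ia}{1+u_ia},\qquad \bar n_j=\frac{\bar u_jb}{1+\bar u_jb},\qquad
n_A(k)=\sum_{m\ge1}u_A^m\,\rme^{-mk/T},
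\end{equation}
where $a=\rme^{-(E_1-\mu)/T}$ and $b=\rme^{-(E_2+\mu)/T}$. The $u$ and $d$ quarks have chemical potential $\mu$ and constituent mass $m_q$.

As in \cite{TM}, we use Born amplitudes and massless transverse gluons, omit Pauli blocking of the produced quarks, and take the background to be spatially constant. Both incoming partons thus see the same $L$. Each squared amplitude must be multiplied by the occupation numbers of its own incoming colors before any average is taken.

\section{Two-particle distribution functions}

\subsection{Quark-antiquark pairs}

A pair with colors $i,\bar j$ couples to a gluon with weight $\sum_A|T^A_{ji}|^2=1-\delta_{ij}/3$. The product of the quark and antiquark distributions is therefore replaced by
\begin{equation}
F_q=\frac1{24}\sum_{i,j}(3-\delta_{ij})\,n_i\bar n_j . \label{Fq}
\end{equation}
For $a,b<1$ this is $F_q=\sum_{m,n\ge1}c^q_{mn}a^mb^n$, with
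\begin{equation}
c^q_{mn}=\frac{(-1)^{m+n}}{24}\left(3t_mt_{-n}-t_{m-n}\right). \label{cq}
\end{equation}

We consider the two-particle versions of two averaging procedures discussed in \cite{TM}. The \emph{quenched} average is $\langle F_q\rangle$. The \emph{Weiss} average is
\begin{equation}
\hat F_q=\frac{\langle Z\bar ZF_q\rangle}{\langle Z\bar Z\rangle},\qquad
Z=\det(1+aL),\quad\bar Z=\det(1+bL^\dag). \label{Weiss}
\end{equation}
Its one-particle analogue, $\langle Z\sum_in_i\rangle/3\langle Z\rangle$, is the usual PNJL quark distribution.

To evaluate (\ref{Weiss}) we use $Z=1+ta+\bar ta^2+a^3$ and $Zn_i=u_ia+(\bar t-\bar u_i)a^2+a^3$, together with the conjugate relations. With $X=ab$, $\sigma=a+b$ and $\sigma_2=a^2+b^2$, the result is
\begin{eqnarray}
\fl \frac{24}{X}\langle Z\bar ZF_q\rangle=3(p-1)+(6v-2\tau)\sigma+8\tau\sigma_2+(11p-3)X+16\tau X\sigma+24X^2, \label{num}\\
\fl \langle Z\bar Z\rangle=1+\tau(\sigma+\sigma_2)+a^3+b^3+X(p+v\sigma+\tau\sigma_2)+X^2(p+\tau\sigma)+X^3. \label{den}
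\end{eqnarray}
These expressions hold for every $\mu$.

\subsection{Gluon pairs}

Let $\beta=(1-4m_s^2/s)^{1/2}$ and $y=\beta\cos\theta$, where $\theta$ is the center-of-mass scattering angle. The Born amplitude for $g^Ag^B\to s\bar s$ is proportional to the two-photon amplitude times the color matrix \cite{Zhu,GHL}
\begin{equation}
\{T^A,T^B\}+y\,[T^A,T^B].
\end{equation}
The spin-summed square of the two-photon amplitude is even in $y$. The interference between the two color structures therefore vanishes on angular integration.

We evaluate the remaining sums for $N$ colors. The Fierz identity gives, for any matrix $Y$,
\begin{equation}
\sum_Au_A^m\,T^AYT^{A\dag}=L^m\tr(L^{-m}Y)-Y/N .
\end{equation}
Put $\Delta_{mn}=t_mt_{n-m}t_{-n}$ and $\Sigma_{mn}=|t_m|^2+|t_n|^2$. Then
\begin{eqnarray}
\sum_{A,B}u_A^mu_B^n\tr(T^AT^BT^{B\dag}T^{A\dag})=\Delta_{mn}-\frac{\Sigma_{mn}-1}{N}, \label{planar}\\
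\sum_{A,B}u_A^mu_B^n\tr(T^AT^BT^{A\dag}T^{B\dag})=N-\frac{\Sigma_{mn}-1}{N}. \label{crossed}
\end{eqnarray}
The first line follows by applying the identity twice. In the second, $\tr(L^{-m}T^B)$ vanishes unless $T^B$ is diagonal, in which case $u_B=1$. The sum of its squared moduli is $N-|t_m|^2/N$, and $\sum_Bu_B^n=|t_n|^2-1$.

Reversing the order of the two gluons conjugates (\ref{planar}). The weighted squared norms of the anticommutator and commutator are thus twice the real parts of the sum and difference of (\ref{planar}) and (\ref{crossed}). For $N=3$ and $L=1$ they are in the ratio $7:9$. Dividing each by its value at $L=1$, we obtain
\begin{equation}
c^+_{mn}=\frac{3\,\RE\Delta_{mn}-2\Sigma_{mn}+11}{56},\qquad
c^-_{mn}=\frac{\RE\Delta_{mn}-3}{24}. \label{cg}
\end{equation}
In the two channels, $f_g(k_1)f_g(k_2)$ is replaced by $\sum_{m,n}\langle c^\pm_{mn}\rangle\rme^{-(mk_1+nk_2)/T}$. For gluons we always use the quenched average, as in the rates of \cite{TM}. Each coefficient in (\ref{cq}) and (\ref{cg}) is a convex combination of phases, so its modulus is at most one.

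\section{Strange quark pair-production rates}

With $B=\beta^2$, the color-averaged Born cross section \cite{Com} is
\begin{eqnarray}
\bar\sigma_{gg\to s\bar s}=\frac{\pi\alpha_s^2}{96s}\int_0^\beta\rmd y\,(7+9y^2)H(y),\\
H(y)=\frac{2(1+y^2)+4(1-B)}{1-y^2}-\frac{4(1-B)^2}{(1-y^2)^2}.
\end{eqnarray}
The anticommutator and commutator parts of the integral are
\begin{eqnarray}
w_+=7\left[(6-2B^2)\tanh^{-1}\beta-2\beta(2-B)\right], \label{wp}\\
w_-=9\left[(10-8B+2B^2)\tanh^{-1}\beta-\beta(10-16B/3)\right]. \label{wm}
\end{eqnarray}
For the quark channel we set $w_q=8\beta(3-B)$. We define
\begin{equation}
R_x(T)=\frac{\alpha_s^2T}{24\pi^3}\int_{4m_s^2}^\infty\rmd s\,\sqrt s\,K_1(\sqrt s/T)\,w_x,\qquad x=+,-,q. \label{R}
\end{equation}
Thus $R_++R_-$ and $R_q$ are the rates for free massless Boltzmann partons, with two light flavors. Whenever the argument of $R_x$ is rescaled below, $m_s$ and $\alpha_s$ are held fixed.

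The gluon rate is $(4/\pi^4)\int\rmd s\,s\bar\sigma$ times the integral of the pair distribution over $4k_1k_2>s$ \cite{TM}. As in the free theory, we use
\begin{equation}
\int_{4k_1k_2>s}\rmd k_1\rmd k_2\,\rme^{-(mk_1+nk_2)/T}=\frac{T\sqrt s}{\sqrt{mn}}\,K_1\!\left(\frac{\sqrt{mns}}{T}\right).
\end{equation}
This gives, with full Bose statistics and for any weight,
\begin{equation}
A_g=\sum_{m,n\ge1}\left[\langle c^+_{mn}\rangle\,R_+\!\left(\frac{T}{\sqrt{mn}}\right)
+\langle c^-_{mn}\rangle\,R_-\!\left(\frac{T}{\sqrt{mn}}\right)\right]. \label{Ag}
\end{equation}
The series converges absolutely by (\ref{ratio}) below.

With $\beta_q=(1-4m_q^2/s)^{1/2}$, the quark rate is
\begin{equation}
A_q=\frac{\alpha_s^2}{24\pi^3}\int\rmd s\;w_q\,\frac{3-\beta_q^2}{2}\int\rmd E_1\rmd E_2\,\mathcal F, \label{Aq}
\end{equation}
where $\mathcal F$ is $\langle F_q\rangle$ or $\hat F_q$. The region is $s\ge4\max(m_s^2,m_q^2)$ and $|E_1-E_2|\le\beta_q[(E_1+E_2)^2-s]^{1/2}$.\footnote{We use the standard Born factor $(s+2m_q^2)(s+2m_s^2)$ and both kinematic limits on $s$. The formulas printed in \cite{TM} have $16m_q^2m_s^2$ in place of $4m_q^2m_s^2$, and only the upper limit. Both differences vanish for $m_q=0$.}

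Let $Q_{mn}=Q_{nm}$ denote (\ref{Aq}) with $\mathcal F=\rme^{-(mE_1+nE_2)/T}$. At fixed $s$ and $E_1+E_2$, the symmetrized integrand increases with $|E_1-E_2|$. Its integral is hence at most $\beta_q$ times its value for $m_q=0$. Since $\beta_q(3-\beta_q^2)/2\le1$,
\begin{equation}
0\le Q_{mn}\le R_q(T/\sqrt{mn})\qquad\mbox{for every }m_q. \label{Q}
\end{equation}

The terms with $m=n=1$ display the effect of the color correlation. They are independent of $\mu$ at given masses and weight:
\begin{equation}
A_g^{(1)}=\frac27R_++\La\left(\frac57R_++R_-\right),\qquad A_q^{(1)}=\La\,Q_{11}. \label{lead}
\end{equation}
The factorized calculation gives instead $\La^2(R_++R_-)$ and $\langle\ell_3\rangle\langle\bar\ell_3\rangle Q_{11}$. In (\ref{lead}) the suppression is set by the total color of the pair. The quarks must be in an octet, whereas the gluons can also be in a singlet. With Casimir scaling, $\La\approx\langle\ell_3\rangle^{9/4}$, the factorized ratio of the gluon and quark terms vanishes like $\langle\ell_3\rangle^{5/2}$ for a small loop. The ratio from (\ref{lead}) grows like $\langle\ell_3\rangle^{-9/4}$.

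At threshold, $(w_+,w_-,w_q)/\beta\to(14,0,24)$. For $m_s/T\to\infty$ at $m_q=\mu=0$ and fixed $\La>0$, it follows that
\begin{equation}
\frac{A_g}{A_q}\to\frac{2+5\La}{12\La}. \label{heavy}
\end{equation}
At $\La=1$, the proportion $2:5:12$ agrees with equation~(2.15) of \cite{BL} for two flavors.

\section{Dominance of gluon fusion}

Our main result concerns the complete rates (\ref{Ag}) and (\ref{Aq}).

\medskip\noindent\emph{Let $z=m_s/T>0$, let $m_q$ be arbitrary, and let the weight satisfy $\La\ge0$. Then $A_g>A_q$ in each of the following cases.}
\begin{itemize}
\item[(I)] \emph{The quarks are Weiss averaged, the weight satisfies (\ref{H2}), and $\mu$ is arbitrary. Either $1\le z\le4$, or $z\le1$ and $\La\ge1/2$.}
\item[(II)] \emph{The quarks are quenched averaged and $\mu=0$. Either $1\le z\le4$, or $z\ge4$ and $\La\le1/4$.}
\end{itemize}
By (\ref{heavy}), the constant $1/4$ in (II) cannot be raised above $2/7$.

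To prove the statement, we first control the rescaled rates. We show in \ref{app:scale} that
\begin{equation}
\frac{R_x(T/\sqrt j)}{R_x(T)}\le\rho_j\equiv\min\left\{j^{-2},\;j^{-3/2}\rme^{-2z(\sqrt j-1)}\right\}. \label{ratio}
\end{equation}
Let $d(j)$ be the number of divisors of $j$, and choose
\begin{equation}
\epsilon\ge2\rho_2,\qquad\eta\ge\sum_{j\ge3}d(j)\rho_j . \label{epseta}
\end{equation}

Next we control the color coefficients. For every $L\in\mathrm{SU}(3)$ and all $m,n$, \ref{app:color} gives
\begin{equation}
\fl c^+_{mn}\ge-\frac{81}{448},\quad c^-_{mn}\ge-\frac{17}{64},\quad
c^+_{12}\ge-\frac9{280},\quad c^-_{12}\ge-\frac{25}{128},\quad
\RE c^q_{12}\le\frac{2+\ell_8}{6}. \label{cbounds}
\end{equation}
Note that $c^\pm_{mn}$ and $\RE c^q_{mn}$ are symmetric in $m,n$. Inserting (\ref{cbounds}) into (\ref{Ag}) yields $A_g\ge g_+R_++g_-R_-$, where
\begin{equation}
\fl g_+=\frac{2+5\La}{7}-\frac{9\epsilon}{280}-\frac{81\eta}{448},\qquad
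g_-=\La-\frac{25\epsilon}{128}-\frac{17\eta}{64}. \label{gpm}
\end{equation}

In \ref{app:compare} we compare $R_\pm$ with $R_q$. If $g_+>0$ and $g_-\ge-0.47g_+$, then for any $\vartheta\ge2z$,
\begin{equation}
\frac{A_g}{R_q}\ge G\equiv\frac{g_+U_+(\vartheta)+g_-U_-(\vartheta)}{U_q(\vartheta)}. \label{G}
\end{equation}
The functions $U_x$ are given there in closed form.

It remains to bound the quark rate. For the Weiss average, \ref{app:weiss} shows that
\begin{equation}
\hat F_q\le\frac{1+3\La}{4}\,X\qquad\mbox{if }X\le\frac17\mbox{ or }\La\ge\frac14. \label{Fbound}
\end{equation}
Here $X=\rme^{-(E_1+E_2)/T}\le\rme^{-2z}$, so (\ref{Fbound}) applies throughout case (I). In case (II), $A_q=\sum_{m,n}\langle\RE c^q_{mn}\rangle Q_{mn}$. We use (\ref{cbounds}) for $mn=2$ and $|c^q_{mn}|\le1$ for $mn\ge3$. Together with (\ref{Q}), this bounds $A_q/R_q$ in the two cases by
\begin{equation}
M_{\rm I}=\frac{1+3\La}{4},\qquad M_{\rm II}=\La+\frac{2+\La}{6}\,\epsilon+\eta . \label{M}
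\end{equation}

Table~\ref{tab:in} lists admissible constants on six intervals of $z$. On each interval, $G$, $M_{\rm I}$ and $M_{\rm II}$ are affine in $\La$. It therefore suffices to compare them at the ends of the claimed range of $\La$, as done in table~\ref{tab:out}. The conditions for (\ref{G}) hold at all these points: $g_+>0$, and the smallest $g_-/g_+$, in the second row, exceeds $-0.46$. In every entry $G$ exceeds the quark bound. This proves (I) and (II).

\begin{table}[tb]
\caption{Constants in (\ref{epseta}) and (\ref{G}), from the closed expressions in \ref{app:thermal}.}\label{tab:in}
\begin{center}
\begin{tabular}{ccccccc}
\hline
$z$&$\epsilon$&$\eta$&$\vartheta$&$U_+$&$U_-$&$U_q$\\ \hline
$(0,1]$&0.500&1.206&2&28.272&9.184&19.419\\
$[1,9/8]$&0.309&0.188&9/4&27.623&8.495&19.644\\
$[9/8,2]$&0.279&0.146&4&24.401&5.461&20.742\\
$[2,25/8]$&0.135&0.030&25/4&22.035&3.639&21.525\\
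$[25/8,4]$&0.054&0.005&8&20.844&2.852&21.911\\
$[4,\infty)$&0.026&0.002&$\infty$&14&0&24\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[tb]
\caption{The lower bound on $A_g/R_q$ (rounded down) and the upper bounds on $A_q/R_q$ (rounded up), at the two listed values of $\La$.}\label{tab:out}
\begin{center}
\begin{tabular}{ccccc}
\hline
$z$&$\La$&$G$&$M_{\rm I}$&$M_{\rm II}$\\ \hline
$(0,1]$&$1/2,\ 1$&0.633, 1.390&0.625, 1&--\\
$[1,9/8]$&$0,\ 1$&0.292, 1.729&0.25, 1&0.291, 1.343\\
$[9/8,2]$&$0,\ 1$&0.269, 1.373&0.25, 1&0.239, 1.286\\
$[2,25/8]$&$0,\ 1$&0.276, 1.176&0.25, 1&0.075, 1.098\\
$[25/8,4]$&$0,\ 1$&0.267, 1.077&0.25, 1&0.023, 1.032\\
$[4,\infty)$&$0,\ 1/4$&0.165, 0.270&--&0.011, 0.262\\ \hline
\end{tabular}
\end{center}
\end{table}

We now apply (I) to the PNJL model with the parameters of \cite{F08,TM}, the weight (\ref{weight}), $\mu_s=0$ and $|\mu|\le0.1$~GeV. A real weight of this form requires $\langle\ell_3\rangle=\langle\bar\ell_3\rangle$, and we impose this in the gap equations too. (In \cite{TM} the two loops are allowed to differ in the quark sector.) We consider the usual branch of solutions, with $|m_q|\le m_s$ and $0<m_s\le0.528$~GeV, the vacuum value.

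For $T\ge0.133$~GeV we have $z\le4$. In \ref{app:gap} we deduce from the gap equations that $z<1$ forces $\langle\ell_3\rangle>3/4$. In that case $\La\ge(9\langle\ell_3\rangle^2-1)/8>1/2$. One of the alternatives in (I) therefore always holds, and
\begin{equation}
A_g>A_q\qquad\mbox{for all }T\ge133\ \mbox{MeV}. \label{final}
\end{equation}

\section{Conclusions}

We have obtained the thermal rates of strange quark pair production for an arbitrary distribution of the Polyakov loop, with the color of the incoming pair treated exactly. The loop suppresses single gluons more than single quarks, but this ordering does not carry over to the reactions. Quark annihilation needs an octet pair, while singlet gluon fusion survives even when the adjoint loop vanishes. For $1\le m_s/T\le4$, the full gluon rate never drops below $0.26$ times the free Boltzmann quark rate. In the PNJL model the two rates do not cross at 240~MeV, nor anywhere else above 133~MeV.

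These statements concern the lowest-order partonic rates in a background that is constant over a collision. They do not include gluon masses, higher orders in $\alpha_s$, or a complex loop weight at finite density. Near and below the transition, hadronic reactions \cite{RKH} must be considered separately. The color sums (\ref{cq}) and (\ref{cg}) do not depend on the Polyakov loop potential and can be used with other models of the transition.

\appendix

\section{Inequalities for the color factors}

\subsection{Properties of the weight}\label{app:weight}

Expand (\ref{weight}) in powers of $h$. The Haar integral of a product of characters counts singlets and is nonnegative. Since $|t|^2-1$ and $t^2$ are characters, $\La\ge0$ and $v\ge0$.

For $v\le3\tau$, put $V(t)=3t-\bar t^{\,2}$ and $\omega=\rme^{2\pi\rmi/3}$. Then $V(\omega t)=\omega V(t)$ and $\IM V=(3+2\,\RE t)\,\IM t$, where $3+2\,\RE t=|1+u_1+\bar u_2|^2\ge0$. For any complex $\xi$ we have $\RE(\omega\xi)-\RE(\omega^2\xi)=-\sqrt3\,\IM\xi$. It follows that the three numbers $V_k=\RE V(\omega^kt)$ are ordered like $\RE(\omega^kt)$, and hence like $W_k=W(\omega^kL)$. They sum to zero, so
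\begin{equation}
\sum_kW_kV_k=\frac13\sum_{k<l}(W_k-W_l)(V_k-V_l)\ge0 .
\end{equation}
The Haar measure is invariant under $L\to\omega L$. Integration therefore gives $3\tau-v=\langle\RE V\rangle\ge0$.

\subsection{Bounds on the coefficients}\label{app:color}

Drop the indices on $\Delta$ and $\Sigma$, and set $r=|t_{n-m}|\le3$. We have
\begin{equation}
\RE\Delta\ge-r\Sigma/2,\qquad 27+2\,\RE\Delta-3\Sigma-3r^2\ge0. \label{Gram}
\end{equation}
The second expression is the Gram determinant of $1$, $L^m$ and $L^n$. Use the first inequality for $\Sigma\le9-3r$ and the second for $\Sigma\ge9-3r$. For $0\le k\le3/2$, both give
\begin{equation}
\RE\Delta-k\Sigma\ge-\frac32(r+2k)(3-r)\ge-\frac38(3+2k)^2 .
\end{equation}
The choices $k=2/3$ and $k=0$ prove the first two bounds in (\ref{cbounds}).

For $(m,n)=(1,2)$, the identity $t_2=t^2-2\bar t$ gives
\begin{equation}
\fl 56c^+_{12}=|t|^4+2\,\RE t^3-10|t|^2+11,\qquad 24c^-_{12}=|t|^4-2\,\RE t^3-3 .
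\end{equation}
The Gram inequality becomes $8\,\RE t^3\ge|t|^4+18|t|^2-27$. Hence $56c^+_{12}\ge(5|t|^4-22|t|^2+17)/4\ge-9/5$. Also $24c^-_{12}\ge|t|^4-2|t|^3-3\ge-75/16$.

For the last bound, put $x=\RE t\ge-3/2$. Then
\begin{equation}
24\,\RE c^q_{12}-4(2+\ell_8)=12x^2+x-\frac{15}2-\left(\frac{13}2+3x\right)|t|^2. \label{q12}
\end{equation}
For $x\ge-1$ we insert $|t|^2\ge x^2$. This bounds (\ref{q12}) by $-(x+1)(6x^2-17x+15)/2\le0$. For $x\le-1$ we use $(\IM t)^2\le3\sum_i(\IM u_i)^2=\frac32(3-\RE t_2)$, which is equivalent to $|t|^2\ge4x^2-6x-9$. This bounds (\ref{q12}) by $-(x+1)(2x+3)(6x-17)\le0$.

\subsection{The Weiss average}\label{app:weiss}

Let $C=6(1+3\La)=(15+9p)/4\ge6$. The denominator (\ref{den}) is positive. Thus (\ref{Fbound}) is equivalent to $D\ge0$, where $D$ is $C$ times (\ref{den}) minus (\ref{num}). Explicitly,
\begin{eqnarray}
D=\frac34(9-p)+C(a^3+b^3)+(C-8)\tau\sigma_2+Y+J,\\
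Y=(Cp-11p+3)X+(Cp-24)X^2+CX^3,\\
J=\tau\left[(C+2-16X+CX^2)\sigma+CX\sigma_2\right]+v\sigma(CX-6).
\end{eqnarray}
Since $X\le1$, we have $\sigma_2\ge\sigma\sqrt X\ge\sigma X$. The square bracket is then at least $\sigma(C+2-16X+2CX^2)$, which is positive for $C\ge6$. Using $\tau\ge v/3$ and $0\le v\le p$, we find
\begin{equation}
\fl J\ge\frac{v\sigma}{3}\left[C-16+(3C-16)X+2CX^2\right]\ge-\kappa\sigma,\qquad
\kappa=\frac{p\max(49-9p,0)}{12}.
\end{equation}
Here $\kappa\le5.56$. Also $\kappa\le9-p$, because $9p^2-61p+108>0$. We now apply
\begin{equation}
C'(a^3+b^3)-\kappa'(a+b)\ge-\frac43\kappa'\sqrt{\frac{\kappa'}{3C'}}
\end{equation}
in three ranges of $p$.

For $p\ge3$, that is $\La\ge1/4$, we have $C\ge10.5$ and $Y\ge0$. With $\kappa'=9-p\le6$,
\[
D\ge(9-p)\left[\frac34-\frac43\sqrt{6/31.5}\right]\ge0 .
\]

For $p<3$ the hypothesis is $X\le1/7$. Since $Cp-11p+3\ge-3$ and $Cp-24\ge-18$, we have $Y\ge-0.8$. If $2\le p<3$, we take $C'=8.25$ and $\kappa'=5.56$ and obtain $D\ge4.5-0.8-3.52>0$.

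If $1\le p\le2$, we use $\tau\le p$ and $2\sigma_2\le a^3+b^3+\sigma$. They give $(C-8)\tau\sigma_2\ge-\delta(a^3+b^3+\sigma)$, with $\delta=p\max(17-9p,0)/8\le1$. For $p\le17/9$ we have $\kappa+\delta=p(149-45p)/24<5.2$, and otherwise $\kappa+\delta\le31/6<5.2$. Taking $C'=5$ and $\kappa'=5.2$ gives $D\ge5.25-0.8-4.09>0$. This proves (\ref{Fbound}).

\section{Thermal integrals}\label{app:thermal}

Expanding (\ref{wp}) and (\ref{wm}) gives $w_\pm/\beta=P_\pm(B)+\sum_{k\ge4}w_{\pm,k}B^k$, where
\begin{eqnarray}
\fl P_+=14+28B-\frac{28}5B^2+\frac43B^3,\qquad w_{+,k}=\frac{42}{2k+1}-\frac{14}{2k-3},\\
\fl P_-=6B+12B^2+\frac{156}{35}B^3,\qquad w_{-,k}=\frac{90}{2k+1}-\frac{72}{2k-1}+\frac{18}{2k-3}.
\end{eqnarray}
For $k\ge4$ one has $0<w_{-,k}\le2w_{+,k}$. In particular, $w_\pm/\beta$ increase with $B$. We also write $P_q=w_q/\beta=24-8B$ and $\gamma=\sqrt s/2m_s$, so that $B=1-\gamma^{-2}$.

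\subsection{Rescaling the temperature}\label{app:scale}

Up to a constant, $R_x/T^4$ equals $r_x(z)=\int_{2z}^\infty\rmd\xi\,\xi^2K_1(\xi)w_x$. Each $w_x$ increases with $\beta$, so $r_x$ decreases with $z$. This gives the first bound in (\ref{ratio}).

For the second, put $\xi=2z+u$ and $\gamma=1+u/2z$:
\begin{equation}
\fl \frac{\rme^{2z}}{z}\,r_x(z)=2\int_0^\infty\rmd u\,\sqrt u\,\rme^{-u}
\left[\sqrt\xi\,\rme^\xi K_1(\xi)\right]\left[\sqrt{\gamma(\gamma+1)}\,\frac{w_x}{\beta}\right].
\end{equation}
The first bracket is proportional to $\int_0^\infty\rmd q\,\rme^{-q}[q(1+q/2\xi)]^{1/2}$ and decreases with $\xi$. The second increases with $\gamma$. This is immediate for $x=\pm$. For $x=q$, its logarithmic derivative is at least $3/(4\gamma)-2/(3\gamma)>0$. Hence $\rme^{2z}r_x/z$ decreases with $z$, which proves the second bound.

The first row of table~\ref{tab:in} uses $\sum_{j\ge3}d(j)/j^2=\pi^4/36-3/2$. The other rows use the exponential bound at the lower end of the interval. We add the terms $3\le j\le12$ and bound the rest with $d(j)\le2\sqrt j$ and an integral:
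\begin{equation}
\sum_{j>12}d(j)\rho_j\le\frac{2}{z\sqrt{12}}\,\rme^{-2z(\sqrt{12}-1)} .
\end{equation}
At $z=1$, for example, the two parts are below $0.1838$ and $0.0042$.

\subsection{Comparing the channels}\label{app:compare}

Up to a common factor, $R_x$ is the mean of $w_x/\beta$ in the probability density proportional to $\gamma(\gamma^2-1)^{1/2}K_1(2z\gamma)$ on $\gamma\ge1$. We compare it with the density proportional to $(\gamma-1)^{1/2}\rme^{-\vartheta\gamma}$. Since $[\xi\rme^\xi K_1(\xi)]'=\xi\rme^\xi(K_1-K_0)>0$, the ratio of the first density to the second increases with $\gamma$ for $\vartheta\ge2z$. An increasing function of $B$ therefore has at least as large a mean in the first density.

Let $U_x(\vartheta)$ be the mean of $P_x$ in the second density, with $U_x(\infty)=P_x(0)$. Suppose that $g_+>0$ and $g_-\ge-0.47g_+$. The terms with $k\ge4$ in $g_+w_++g_-w_-$ are then nonnegative and may be dropped. The remaining polynomial $g_+P_++g_-P_-$ is positive and increasing on $[0,1]$, because
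\begin{equation}
P_+'-0.47P_-'\ge25.18-22.48B-2.29B^2>0 .
\end{equation}
Since $P_q$ is decreasing, (\ref{G}) follows.

To evaluate $U_x$, let $I_k$ be the mean of $\gamma^{-k}$ in the second density. Direct integration and integration by parts give
\begin{eqnarray}
I_0=1,\qquad I_1=2\vartheta\left[1-\sqrt{\pi\vartheta}\,\rme^\vartheta\,\mathrm{erfc}\sqrt\vartheta\right],\\
kI_{k+1}=\vartheta I_{k-1}-(\vartheta+3/2-k)I_k .
\end{eqnarray}
The means of $B$, $B^2$ and $B^3$ are $1-I_2$, $1-2I_2+I_4$ and $1-3I_2+3I_4-I_6$. At $\vartheta=9/4$, for example, they equal $0.54446$, $0.34670$ and $0.23951$.

\section{The PNJL gap equations}\label{app:gap}

Write $\ell=\langle\ell_3\rangle=\langle\bar\ell_3\rangle\ge0$. The loop potential of \cite{F08,TM} becomes
\begin{equation}
\Omega_g=-b_0T\left\{54\,\rme^{-a_0/T}\ell^2+\ln\left[(1-\ell)^3(1+3\ell)\right]\right\}.
\end{equation}
The parameters are $a_0=0.664$~GeV, $b_0=0.03\Lambda^3$, $\Lambda=0.6314$~GeV, $g_S\Lambda^2=3.67$, $g_D\Lambda^5=-9.29$ and $m_{s,0}=0.1357$~GeV. Thermal integrals carry no cutoff. We assume $m_s<T$ and $\ell\le3/4$ and derive a contradiction.

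\emph{Case $T\le0.26$~GeV.} The mass equation is $m_s=m_{s,0}-2g_S\langle\bar ss\rangle-2g_D\langle\bar qq\rangle^2$, and its last term is nonnegative. With $\lambda=\rme^{-E/T}$,
\begin{eqnarray}
\langle\bar ss\rangle=-\frac{3m_s}{\pi^2}\left[\int_0^\Lambda\frac{k^2\rmd k}{E}-2\int_0^\infty\frac{k^2\rmd k}{E}f_s\right],\\
f_s=\frac{\ell\lambda+2\ell\lambda^2+\lambda^3}{1+3\ell\lambda+3\ell\lambda^2+\lambda^3}\le\frac34\lambda .
\end{eqnarray}
The inequality is affine in $\ell$ once the denominator is cleared, and it holds at $\ell=0$ and $\ell=3/4$. Therefore
\begin{equation}
1\ge\frac{m_{s,0}}{m_s}+\frac{6g_S}{\pi^2}\left[\int_0^\Lambda\frac{k^2\rmd k}{E}-\frac32m_sTK_1(m_s/T)\right]. \label{gap}
\end{equation}
For $m_s\le0.26$~GeV the integral exceeds $0.403\Lambda^2$. The subtracted term increases with $T$, decreases with $m_s$, and is at most $3T^2/2<0.255\Lambda^2$.

For $m_s\le0.195$~GeV, the right side of (\ref{gap}) thus exceeds $0.695+2.231(0.403-0.255)>1$. For $0.195\le m_s\le0.26$~GeV we use $\frac34K_1(\frac34)<0.713$. The right side then exceeds $0.521+2.231(0.403-0.255\times0.713)>1$. Both contradict (\ref{gap}).

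\emph{Case $T\ge0.26$~GeV.} Stationarity in $\ell$ requires
\begin{equation}
\fl \ell\left[\frac{12}{(1-\ell)(1+3\ell)}-108\,\rme^{-a_0/T}\right]
=\frac6{b_0}\sum_{f,\pm}\int\frac{\rmd^3k}{(2\pi)^3}\frac{\lambda}{1+(3\ell-1)\lambda+\lambda^2}, \label{loopeq}
\end{equation}
where now $\lambda=\rme^{-(E_f\mp\mu_f)/T}$. For $\ell\le3/4$ we have $(1-\ell)(1+3\ell)\ge13/16$. The left side is therefore at most $\frac34(14.77-8.39)<4.8$.

On the right, the integrand is at least $\lambda/(1+\lambda)^2$. The integral of this function decreases with the mass, as is seen by using $E$ as the variable. All three masses are below $T$, so we may replace them by $T$. With $\lambda/(1+\lambda)^2\ge\lambda-2\lambda^2$ and $\nu=|\mu_f|/T<0.4$, each flavor contributes at least
\begin{equation}
\fl \frac{T^3}{\pi^2}\left[K_2(1)\cosh\nu-K_2(2)\cosh2\nu\right]\ge\frac{T^3}{\pi^2}\left[K_2(1)-K_2(2)\right]>1.37\,\frac{T^3}{\pi^2}
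\end{equation}
to the sum. The right side of (\ref{loopeq}) then exceeds $18\times1.37\,T^3/(\pi^2b_0)>5.8$, a contradiction. Hence $m_s<T$ implies $\ell>3/4$.

\end{document}
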